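\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\sink}{\mathrm{sink}}
\newcommand{\msize}{\mathit{mSize}}

\title{Nullstellensatz and Reversible Pebbling via a Single Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Rezende, Meir, Nordstr\"om, and Robere proved that, over any field, the
pebbling formula of a graph has a Nullstellensatz refutation of size at most
$t+1$ and degree at most $s$ precisely when the graph has a reversible pebbling
with time at most $t$ and space at most $s$. We give a simpler proof. Replace
each monomial by a power of one new variable, the exponent being the number of
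moves needed to reach the corresponding pebble configuration. Every refutation
then becomes a telescoping sum, and the exact size bound follows by comparing
coefficients.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper gives a short proof of a known equivalence between an algebraic
proof system and a game on graphs. We first recall the two sides of the
equivalence, and then describe the proof and how it relates to earlier ones.

\subsection{Proof Complexity}

The \emph{Nullstellensatz} proof system of Beame et al.~\cite{BIKPP94} certifies
that some polynomials have no common Boolean root by writing $1$ as a sum of
multiples of these polynomials and of the Boolean axioms $x^2-x$. The cost of
such a refutation is measured by its \emph{degree} and by its \emph{size}, which
counts monomials.

Degree lower bounds are commonly proved with \emph{designs}~\cite{Buss98}. A
design is a linear functional that sends $1$ to $1$ and kills all low-degree
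multiples of the axioms. For a trade-off between size and degree one needs more
than this, since low-degree refutations do exist and the task is to show that
they are all large.

\subsection{Pebble Games}

In Bennett's \emph{reversible pebble game}~\cite{Bennett89}, a player may add or
remove a pebble at a vertex of a directed acyclic graph (DAG) whenever all
predecessors of that vertex carry pebbles. The aim is to pebble the sink and
then clear the graph, using few moves (\emph{time}) and few simultaneous pebbles
(\emph{space}).

Pebble games are linked to Nullstellensatz by the \emph{pebbling formulas} of
Ben-Sasson and Wigderson~\cite{BW01}. Buresh-Oppenheim et al.~\cite{BCIP02}
bounded the degree of these formulas from below by standard pebbling space, and
de Rezende et al.~\cite{dRMNPRV20} showed that the degree equals reversible
pebbling space. De Rezende, Meir, Nordstr\"om, and Robere~\cite{dRMNR21} then
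proved that size and degree together match reversible time and space exactly.
Combining this with pebbling bounds for particular graphs, they obtained
size-degree trade-offs for Nullstellensatz.

\subsection{Our Contributions}

We give a new proof of the correspondence in~\cite{dRMNR21}, which is stated in
full as Theorem~\ref{thm:main} below. A pebbling yields a refutation by a
telescoping sum, and for this easy direction we follow~\cite{dRMNR21}. The work
lies in the converse, for which we know of two earlier arguments.
\begin{itemize}
\item The original proof turns the refutation into a weighted multigraph on
pebble configurations. It computes the total weight at each sink-free
configuration by classifying occurrences of monomials, and double counts these
weights across the bipartition of a connected component. This produces a path,
whose edges are charged to monomials of the refutation. A separate argument
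accounts for the sink axiom.

\item A shorter argument appears in work of Jaser and
Tor\'an~\cite[Section~3]{JT26}, as the base case of their lemma on input
refutations of Horn formulas. They form a graph on the monomials of the
refutation and discard everything outside the component of~$1$. Setting all
variables to~$1$ shows that a one-monomial term remains, and they take a shortest
path to it. For pebbling formulas, this path can be read as a pebbling and
counted as above.
\end{itemize}
Both arguments search the refutation for a pebbling. Our proof builds no graph
from the refutation and extracts neither a component nor a path. It applies one
substitution, chosen without looking at the refutation, and obtains a
univariate identity
\[
1=a_0(1-y)+a_1(y-y^2)+\dots+a_{\ell-1}(y^{\ell-1}-y^{\ell})+b\,y^{\ell}.
\]
All the coefficients in such an identity must equal~$1$, so no term can be
missing. This one observation gives the existence of a pebbling, the bound on
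its time, and the extra monomial due to the sink axiom.

The substitution refines the design in~\cite[Lemma~4.2]{dRMNPRV20}, which
records whether a configuration is reachable and thereby determines the degree.
We record how many moves it takes to reach it. Counting by distance layers is a
classical idea: it is how one proves Robacker's theorem that shortest paths are
dual to packings of cuts (see~\cite[Chapter~6]{Schrijver03}). Reading binomials
as reversible rewriting rules is also classical; see Mayr and Meyer~\cite{MM82}.
Our proof does not rely on any of these results.

\subsection{Outline of This Paper}

Section~\ref{sec:prelims} fixes the definitions, which are those
of~\cite{dRMNR21}. Section~\ref{sec:main} contains the whole proof, and
Section~\ref{sec:conclusion} closes with a few remarks.

\section{Preliminaries}
\label{sec:prelims}

Let $\F$ be a field and let $G=(V,E)$ be a DAG with a unique sink~$z$. We write
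$\pred(v)$ for the set of immediate predecessors of~$v$, and note that
$v\notin\pred(v)$. Each vertex $v$ has a variable~$x_v$. For $U\subseteq V$ we
put $x_U=\prod_{u\in U}x_u$, so that $x_\emptyset=1$.

\subsection{Nullstellensatz}

A \emph{Nullstellensatz refutation} of polynomials $p_1,\dots,p_m$ is an identity
\begin{equation}
\sum_{i=1}^m Q_i\,p_i+\sum_{v\in V}S_v\,(x_v^2-x_v)=1
\end{equation}
in $\F[x_v : v\in V]$. Its \emph{degree} is the largest degree of a product
$Q_i\,p_i$ or $S_v\,(x_v^2-x_v)$. Its \emph{size} is
$\sum_i\msize(Q_i)\,\msize(p_i)+2\sum_v\msize(S_v)$, where $\msize(p)$ is the
number of monomials in~$p$.

A \emph{multilinear refutation} is an identity $\sum_i Q_i\,p_i=1$ modulo the
relations $x_v^2=x_v$. Size and degree are defined in the same way, after writing
each $Q_i$ and each product $Q_i\,p_i$ as a linear combination of distinct
monomials~$x_U$. Lowering all positive exponents to~$1$ turns an ordinary
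refutation into a multilinear one and increases neither measure.

\subsection{Reversible Pebbling and Pebbling Formulas}

A \emph{configuration} is a subset of~$V$. If $\pred(v)\subseteq U$ and
$v\notin U$, then passing from $U$ to $U\cup\{v\}$, or back, is a \emph{move}. We
call it an \emph{$s$-move} if $|U\cup\{v\}|\le s$. A \emph{reversible pebbling}
is a sequence of configurations $(\bP_0,\dots,\bP_\tau)$, each obtained from the
previous one by a move, such that $\bP_0=\bP_\tau=\emptyset$ and some $\bP_i$
contains~$z$. Its \emph{time} is~$\tau$ and its \emph{space} is $\max_i|\bP_i|$.

In polynomial form, the \emph{pebbling formula} of $G$ consists of the axioms
\begin{equation}
A_v=(1-x_v)\,x_{\pred(v)}\quad(v\in V)
\qquad\text{and}\qquad
A_{\sink}=x_z .
\end{equation}
The \emph{binomial} of the move between $U$ and $U\cup\{v\}$ is
\begin{equation}
\label{eq:move}
x_U-x_{U\cup\{v\}}=x_{U\setminus\pred(v)}\cdot A_v .
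\end{equation}

\section{The Correspondence Between Pebblings and Refutations}
\label{sec:main}

We now prove the following result.

\begin{theorem}[{\cite[Theorem~3.1]{dRMNR21}}]
\label{thm:main}
For every single-sink DAG~$G$, every field~$\F$, and all $s,t\ge0$, the following
are equivalent.
\begin{enumerate}
\item $G$ has a reversible pebbling with time at most~$t$ and space at most~$s$.
\item The pebbling formula of $G$ has a Nullstellensatz refutation over~$\F$ of
size at most $t+1$ and degree at most~$s$.
\item The pebbling formula of $G$ has a multilinear refutation over~$\F$ of size
at most $t+1$ and degree at most~$s$.
\end{enumerate}
\end{theorem}

Item~2 implies item~3 by lowering exponents. Section~\ref{sec:upper} shows that
item~1 implies item~2, and Section~\ref{sec:lower} that item~3 implies item~1.

\subsection{From a Pebbling to a Refutation}
\label{sec:upper}

Take a pebbling as in item~1. Reversing it if necessary, we may assume that
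$z\in\bP_k$ for some $k\le t/2$. Since $\bP_0=\emptyset$, we have
\begin{equation}
\label{eq:telescope}
1=\sum_{i=1}^{k}\bigl(x_{\bP_{i-1}}-x_{\bP_i}\bigr)
  +x_{\bP_k\setminus\{z\}}\cdot A_{\sink}.
\end{equation}
By~\eqref{eq:move}, each of the $k$ differences is, up to sign, a monomial times
an axiom~$A_v$. Grouping the terms by axiom gives a refutation of size at most
$2k+1\le t+1$ and degree at most $\max_i|\bP_i|\le s$.

\subsection{From a Refutation to a Pebbling}
\label{sec:lower}

Suppose that item~1 fails, and put $\ell=\lfloor t/2\rfloor+1$. We show that
every multilinear refutation
\begin{equation}
\label{eq:refutation}
1=\sum_{v\in V}Q_vA_v+Q_{\sink}A_{\sink}
\end{equation}
of degree at most~$s$ has size at least $2\ell+1>t+1$.

Each product $Q_vA_v$ is a linear combination of at most $\msize(Q_v)$ binomials
of $s$-moves. Indeed, $x_WA_v=x_U-x_{U\cup\{v\}}$ for $U=W\cup\pred(v)$, and
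this is either zero or the binomial of a move. Distinct binomials for the
same~$v$ share no monomial, so those that remain after collecting equal ones have
degree at most~$s$.

For $U\subseteq V$, let $h(U)$ be the least number of $s$-moves leading from
$\emptyset$ to~$U$, capped at~$\ell$ (so $h(U)=\ell$ if $U$ cannot be reached).
Then $h(\emptyset)=0$, and an $s$-move changes $h$ by at most~$1$, because it can
be played in either direction. Also, $h(U)=\ell$ whenever $z\in U$, since
otherwise going to $U$ and back would be a pebbling with space at most~$s$ and
time at most $2(\ell-1)\le t$.

Now let $y$ be a new variable, and apply to~\eqref{eq:refutation} the linear map
on multilinear polynomials given by
\begin{equation}
x_U\longmapsto y^{h(U)} .
\end{equation}
The binomial of an $s$-move becomes $0$ or $\pm(y^k-y^{k+1})$ for some
$0\le k<\ell$, and each monomial of $Q_{\sink}A_{\sink}$ becomes~$y^\ell$. Hence
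\begin{equation}
\label{eq:image}
1=a_0(1-y)+a_1(y-y^2)+\dots+a_{\ell-1}(y^{\ell-1}-y^{\ell})+b\,y^{\ell},
\end{equation}
where $a_k\in\F$ collects the binomials sent to $\pm(y^k-y^{k+1})$, and $b\in\F$
comes from the sink axiom. Comparing the coefficients of $1,y,\dots,y^\ell$ gives
\[
1=a_0=a_1=\dots=a_{\ell-1}=b .
\]
So each of the $\ell$ values of $k$ has a binomial of its own, and
$Q_{\sink}\neq0$. The size of the refutation is therefore
$2\sum_v\msize(Q_v)+\msize(Q_{\sink})\ge2\ell+1$. This proves
Theorem~\ref{thm:main}. \qed

\section{Concluding Remarks}
\label{sec:conclusion}

The two directions of Theorem~\ref{thm:main} rest on the same telescoping sum. A
pebbling gives the sum~\eqref{eq:telescope}, and the substitution maps every
low-degree refutation onto the sum~\eqref{eq:image}. The trade-offs
in~\cite{dRMNR21} use only the statement of the theorem together with pebbling
bounds for specific graphs, so they follow as before. We have not revisited those
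pebbling bounds.

The proof uses neither division nor a bound on the fan-in of~$G$. It applies
unchanged over any commutative ring in which $1\neq0$.

The proof does depend on the axioms being binomials or monomials. With twin
variables for negative literals one has the three-term axioms
$x_v+\overline{x}_v-1$, and our argument does not cover that setting.

\end{document}
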